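\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bF}{\overline{\mathcal{F}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[K\"ahler foliations and K\"ahler groups]{Non-abelian Hodge theory on K\"ahler foliations and reduction to K\"ahler orbifolds}
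\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, up to a finite covering and a factor $\Z$, the space of leaf closures of a taut K\"ahler foliation on a compact manifold has the fundamental group of a compact K\"ahler manifold.
Nothing is assumed about the curvature or the dynamics of the foliation.
As an application, we prove that on a finite covering the moduli spaces of Zariski dense flat bundles with fixed basic structures come, apart from finitely many points in each, from a single compact K\"ahler orbifold.
\end{abstract}

\maketitle

\section{Introduction}
A taut K\"ahler foliation is a foliation with a transverse K\"ahler structure whose leaves are minimal for some bundle-like metric.
The Reeb flow of a compact Sasakian manifold is the best known example.
Hodge theory \cite{EK} and the Hitchin--Kobayashi correspondence \cite{BH} are available for such foliations.
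In the Sasakian case, Biswas and Kasuya \cite{BK} established the analogue of the non-abelian Hodge correspondence of Corlette \cite{Co} and Simpson \cite{Si}.
Kasuya \cite{Ka} then showed that the basic structures cut the moduli space of simple flat bundles into finitely many open and closed pieces.
These results carry K\"ahler analysis over to the transverse direction, and they raise the question whether the foliated theory has new objects.
Do K\"ahler foliations produce groups and moduli spaces that compact K\"ahler manifolds do not?
We study this question for all taut K\"ahler foliations.

Let $\F$ be a taut K\"ahler foliation on a compact connected manifold $M$ and let $M/\bF$ be its space of leaf closures.
In general this space has no complex structure, and its dimension can be odd.
We say that $\F$ has \emph{connected monodromy} if the monodromy group of its Molino sheaf lies in the identity component of its real Zariski closure.
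This always holds on a finite covering of $M$.
By a \emph{holomorphic immersion} of a complex orbifold $X$ into $M/\bF$ we mean a continuous map which is locally induced by holomorphic immersions of orbifold charts into transversals of $\F$.
We write $\pi_{1}(X)$ for the fundamental group of the underlying space.
Our main result is the following.

\begin{theorem}\label{A}
Let $\F$ be a taut K\"ahler foliation with connected monodromy on a compact connected manifold $M$.
There are a compact K\"ahler orbifold $X$, a holomorphic immersion $j:X\to M/\bF$ and an isomorphism
\[\pi_{1}(X)\cong \pi_{1}(M/\bF)\times \Z^{\epsilon},\qquad \epsilon\in\{0,1\},\]
under which $j_{\ast}$ is the first projection.
In particular, $\pi_{1}(M/\bF)$ or $\pi_{1}(M/\bF)\times\Z$ is the fundamental group of a compact K\"ahler manifold.
\end{theorem}

Every K\"ahler group occurs, as foliations by points show.
The factor $\Z$, the condition on the monodromy and the tautness are all necessary (Examples \ref{ex1} and \ref{ex2}).
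By the recent preprint \cite{JL}, K\"ahler groups are fundamental groups of projective surfaces.
Hence arithmetic theorems such as those of \cite{CS, EG}, which go beyond transverse analysis, also apply to the group in Theorem \ref{A}.

Let $G$ be a complex simple Lie group of adjoint type.
The \emph{basic structure} $D_{\F}$ of a flat $G$-bundle $(E,D)$ is the restriction of $D$ to the leaves.
A \emph{basic metric} is a reduction to a maximal compact subgroup which is parallel along the leaves.
Denote by $\cM_{Bflat}(M,G)$ the subspace of the character variety formed by the flat $G$-bundles which have Zariski dense monodromy and admit a basic metric.
Let $\cM_{Bflat}(E,D_{\F})$ be its subspace on which the basic structure is isomorphic to $D_{\F}$.
Let $\cM_{flat}(X,G)$ be the space of conjugacy classes of Zariski dense representations $\pi_{1}(X)\to G$.

\begin{theorem}\label{B}
Let $\F$ be a taut K\"ahler foliation on a compact connected manifold $M$.
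After replacing $M$ by a finite covering, the orbifold $X$ of Theorem \ref{A} has the following properties for every $G$.
\begin{enumerate}
\item The map $j$ identifies $\cM_{flat}(X,G)$ with a subspace of $\cM_{Bflat}(M,G)$. On this subspace, harmonic metrics and Higgs bundles on $M$ pull back to those on $X$.
\item Only finitely many non-unitary points lie outside $\cM_{flat}(X,G)$. Each of them is the holonomy of a transversely Hermitian symmetric foliation containing $\F$.
\item Each $\cM_{Bflat}(E,D_{\F})$ is the union of a finite set and an open and closed subset of $\cM_{flat}(X,G)$.
\end{enumerate}
\end{theorem}

This gives a counterpart of the finiteness theorem of \cite{Ka} for leaves of any dimension.

\begin{corollary}\label{Cfin}
On this covering, the non-unitary points of $\cM_{Bflat}(M,G)$ induce only finitely many basic structures up to isomorphism.
\end{corollary}

Unitary bundles have to be excluded, as one sees when $M$ is a single leaf.
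We compare moduli spaces as subspaces of character varieties, and we do not construct a moduli space of semi-stable basic Higgs bundles.

The closest earlier work is by Claudon and Touzet \cite{ClT}.
They assume that the transverse Ricci curvature is quasi-negative and prove that $M/\bF$ is itself a K\"ahler orbifold.
Under their assumption the Molino sheaf is semi-simple.
We treat its semi-simple part by harmonic maps, as they do following Frankel \cite{Fr}.
For Riemannian foliations on simply connected manifolds, Haefliger and Salem \cite{HS} describe $M/\bF$ by a torus action on an orbifold, and Proposition \ref{slice} is in the same spirit.

The main difficulty in general is the nilradical of the Molino sheaf.
We regard this sheaf as a flat bundle and apply non-abelian Hodge theory to it.
Its irreducible abelian sub-local systems fall into three kinds.
The Hamiltonian ones are trivial, and we remove them by Morse theory.
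Once this is done, the non-unitary ones are variations of Hodge structure of weight one.
The non-trivial unitary ones add up to a local system with a flat complex structure, by an argument which combines parity, Galois conjugation and Kronecker's theorem.
These facts allow us to cut the leaf closures by a complex slice.

\section{Non-abelian Hodge theory on K\"ahler foliations}

\subsection{K\"ahler foliations}
Throughout, $\F$ is a taut K\"ahler foliation of complex codimension $n$ on a compact connected manifold $M$.
We write $\nu$ for the normal bundle and $g$, $J$, $\omega=g(J\cdot,\cdot)$ for the transverse structure.
We fix a bundle-like metric which induces $g$ and has minimal leaves.
The existence of such a metric is equivalent to $H^{2n}_{B}(M)\neq 0$ (see \cite{Ma, AL}).
It is inherited by finite coverings and by compact saturated submanifolds.
For this metric the transverse divergence of a basic $1$-form has integral zero over $M$.
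Hence formal adjoints on basic forms are given by the usual K\"ahler formulas.

\subsection{Leaf closures}\label{molino}
We recall Molino's theory from \cite[Chapters 4, 5 and Appendix D]{Mo}.
Let $P$ be the bundle of unitary frames of $\nu$.
Then $\F$ lifts to a transversely parallelizable foliation of $P$.
Its leaf closures are the fibers of a $U(n)$-equivariant fiber bundle $P\to W$ over a compact manifold, and $M/\bF=W/U(n)$.

The \emph{Molino sheaf} $\cC$ consists of the germs of transverse vector fields whose flows belong to the closure of the holonomy pseudogroup.
It is a local system of real Lie algebras of holomorphic Killing fields, and these fields span the leaf closures modulo the leaves.
As a flat bundle, $\cC$ has the basic metric $|\xi|^{2}+|\nabla\xi|^{2}$.

Whatever is invariant under holonomy is invariant under $\cC$.
In particular every sub-local system $V\subset \cC$ is an ideal.
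Moreover, if a flat local section $\xi$ of $\cC$ commutes with $V$, then in a flat frame of $V$ we have
\begin{equation}\label{inv}
L_{\xi}h=0\qquad\text{and}\qquad L_{\xi}\beta=0
\end{equation}
for every basic metric $h$ on $V$ and every $\beta\in A^{\ast}_{B}(M,V)$.
Thus, for a closed basic $1$-form $\beta$, the section $\beta(\xi)$ is flat and depends only on the class of $\beta$ in $H^{1}_{B}(M,V)$.

\begin{definition}
$\F$ has \emph{connected monodromy} if the monodromy group of $\cC$ lies in the identity component, for the classical topology, of the group of real points of its Zariski closure.
\end{definition}

This holds on some finite covering, and then on all further ones.
It implies that a finite orbit of the monodromy group in an algebraic action is a fixed point.

Let $\widetilde{P}$ be the pull-back of $P$ to the universal covering $\tM$.
Its transverse parallelism is complete, so its leaf closures are also the fibers of a fiber bundle $\widetilde{P}\to Q$.
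Let $\Pi$ be the closure of the image of $\pi_{1}(M)$ in the isometry group of $Q$.
It is a Lie group which acts freely and properly on $Q$, commutes with $U(n)$ and has quotient $W$.
In particular, loops in the fibers of $P\to W$ are mapped into the identity component $\Pi^{0}$.

Put $Y=Q/U(n)$.
This space is simply connected, $\Pi$ acts properly on it, and $Y/\Pi=M/\bF$.
Continuous basic maps on $\tM$ descend to $Y$.

We use two topological facts.
The first is Armstrong's theorem \cite{Ar}.
For a proper isometric action of a Lie group on a simply connected space such as $Y$, the fundamental group of the orbit space is the quotient of the group by the subgroup generated by the identity component and all stabilizers.
Denoting this subgroup of $\Pi$ by $\Pi^{f}$, we get
\begin{equation}\label{arm}
\pi_{1}(M/\bF)=\Pi/\Pi^{f}.
\end{equation}
The second is Smale's theorem \cite{Sm}.
A surjection between compact connected polyhedra whose fibers are simply connected polyhedra induces an isomorphism of fundamental groups.
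We apply it to orbit spaces of smooth actions of compact groups.

\subsection{Harmonic metrics and Hodge theory}
The following is the foliated form of the theorems of Corlette and Siu--Sampson (cf. \cite{ClT}).

\begin{proposition}\label{harm}
Let $\rho$ be a representation of $\pi_{1}(M)$ in a real reductive linear group $H$, with reductive Zariski closure.
If there is a basic equivariant map from $\tM$ to the symmetric space of $H$, then there is a basic equivariant harmonic map $f$.
It is pluriharmonic, and $df(\nu^{1,0})$ is an abelian subspace of the complexified Lie algebra at each point.
\end{proposition}

\begin{proof}
Let $f_{t}$ be the heat flow starting at a basic map $f_{0}$.
Give the holonomy groupoid of the foliation of $\tM$ its natural metric, which is complete with bounded curvature.
Its two projections $p_{1},p_{2}$ to $\tM$ are Riemannian submersions with minimal fibers.
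So $f_{t}\circ p_{1}$ and $f_{t}\circ p_{2}$ both solve the heat flow.
Their squared distance is a subsolution of the heat equation which vanishes at $t=0$ and is bounded on bounded time intervals.
Hence it is zero, and $f_{t}$ is basic.
A harmonic map is obtained as a limit of translates of the $f_{t}$ (see \cite{Co, La}), so it is basic.
The Bochner formula of \cite{Sa} expresses a transverse divergence as a sum of non-negative terms, and integrating it over $M$ gives the last assertion.
\end{proof}

If $\rho$ comes from a continuous representation of $\Pi$, then a basic equivariant map exists, because $\Pi\times U(n)$ acts properly on $Q$.

Let $(V,D)$ be a semi-simple flat bundle, real or complex, which admits a basic metric.
We give it a basic harmonic metric $h$.
We call $V$ \emph{unitary} if it has a flat metric, and in that case we take $h$ flat.
Write
\[D=\nabla+\phi,\qquad \nabla=\partial+\overline\partial,\qquad \phi=\theta+\theta^{\ast},\]
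where $\nabla$ is unitary, $\phi$ is self-adjoint and $\theta$ has type $(1,0)$.
In a flat frame $\phi=-\frac12h^{-1}dh$.
By Proposition \ref{harm} we have $\overline\partial^{2}=0$, $\overline\partial\theta=0$ and $\theta\wedge\theta=0$.
Put $D'=\partial+\theta^{\ast}$ and $D''=\overline\partial+\theta$.

By \cite{EK}, $H^{\ast}_{B}(M,V)$ is finite dimensional and is represented by harmonic forms.
By the K\"ahler identities of \cite{Si}, harmonic forms are closed for $D'$ and $D''$, and the Laplacian commutes with the product by $\omega$.
Let $\Lambda$ be the adjoint of this product.

\begin{lemma}\label{pair}
The pairing $\int_{M}\Lambda\langle\alpha\wedge\beta\rangle$ between $H^{1}_{B}(M,V^{\ast})$ and $H^{1}_{B}(M,V)$ is non-degenerate.
In particular, if $V$ has a flat non-degenerate symmetric bilinear form, then $\dim H^{1}_{B}(M,V)$ is even.
\end{lemma}

\begin{proof}
Let $\alpha$ be harmonic, and let $\beta$ be the $V$-valued form corresponding to $\alpha\circ J$ under $h$.
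Then $\beta\wedge\omega^{n-1}$ is a constant multiple of the basic Hodge star of $\alpha$.
Hence $\beta$ is harmonic, and its pairing with $\alpha$ is $\pm\|\alpha\|^{2}$.
A symmetric form on $V$ makes the pairing skew-symmetric.
\end{proof}

\begin{lemma}[cf. \cite{Fr, ClT}]\label{symm}
Let $\fs$ be a semi-simple Lie algebra without compact factors, with symmetric space $\cD$.
Let $\Pi\to{\rm Aut}(\fs)$ be a continuous homomorphism with surjective differential.
Then there is an equivariant basic submersion $f:\tM\to\cD$ such that $\ker df\subset\nu$ is $J$-invariant, and $\cD$ is Hermitian.
\end{lemma}

\begin{proof}
Let $f$ be the harmonic map of Proposition \ref{harm}.
By continuity it is $\Pi$-equivariant as a map on $Q$, so it is a submersion.
Let $\mathfrak p\subset\fs$ be the tangent space of $\cD$ at a value of $f$.
The abelian subspace $\mathfrak a=df(\nu^{1,0})$ satisfies $\mathfrak a+\overline{\mathfrak a}=\mathfrak p_{\C}$.
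Hence $\mathfrak a\cap\overline{\mathfrak a}$ centralizes $\mathfrak p_{\C}$ and is zero.
So $df(w)=0$ implies $df(w^{1,0})=0$, and the kernel is $J$-invariant.
An abelian subspace of half dimension exists only in the Hermitian case \cite{CaT}.
\end{proof}

\section{The Molino sheaf as a flat bundle}
In this section $\F$ has connected monodromy.

\subsection{Hamiltonian sections}

\begin{lemma}\label{kill}
Let $V\subset\cC$ be an abelian semi-simple sub-local system without unitary summands.
Then its Higgs field satisfies $\theta(\xi)=0$ for all $\xi\in V$.
Equivalently, $\phi(\xi)=\phi(J\xi)=0$.
\end{lemma}

\begin{proof}
Let $\xi$ be a flat local section of $V$.
By \eqref{inv} we have $\theta(\xi)+\theta(\xi)^{\ast}=\phi(\xi)=0$.
So the holomorphic function ${\rm tr}\,\theta(\xi)^{2}$ equals $-|\theta(\xi)|^{2}$, and hence it is constant.
Thus $q(\xi)=|\theta(\xi)|^{2}$ is a flat semi-definite quadratic form on $V$.
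The quotient $V/\ker q$ is unitary, so $q=0$.
\end{proof}

For $V\subset \cC$, define a closed form $\alpha_{V}\in A^{1}_{B}(M,V^{\ast})$ by $\langle\alpha_{V},\xi\rangle=\iota_{\xi}\omega$.
A \emph{Hamiltonian section} is a non-zero global section $\xi$ of $\cC$ such that $\iota_{\xi}\omega=d\mu$ for a basic function $\mu$.
Since $\xi$ is Killing, $\mu$ is then a Morse--Bott function with even indices, and its gradient is $J\xi$.

\begin{proposition}\label{ham}
Let $V\subset \cC$ be an irreducible abelian sub-local system.
If $[\alpha_{V}]=0$ in $H^{1}_{B}(M,V^{\ast})$, then $V$ is spanned by a Hamiltonian section.
\end{proposition}

\begin{proof}
Write $\alpha_{V}=D\mu$ and $\mu_{\xi}=\langle\mu,\xi\rangle$.
For flat $\xi$, the gradient of $\mu_{\xi}$ is $J\xi$.

We first show that $V$ is unitary.
Suppose that it is not.
For an orthonormal basis $\xi_{i}$ of a fiber of $V$ with dual basis $\xi_{i}^{\ast}$, Lemma \ref{kill} gives
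\[\langle\nabla\mu,\phi\mu\rangle+|\phi\mu|^{2}=\langle D\mu,\phi\mu\rangle=\sum_{i}\langle\xi_{i}^{\ast},\phi(J\xi_{i})\mu\rangle=0.\]
As $h$ is harmonic, $2\langle\nabla\mu,\phi\mu\rangle$ is the divergence of the $1$-form $\langle\phi\mu,\mu\rangle$.
Integrating, we get $\phi\mu=0$.

In a flat frame, $h$ is invariant under $J\xi$ by Lemma \ref{kill}, and hence so is $\phi$.
Differentiating $\phi\mu=0$ along $J\xi$ shows that $\phi$ kills $D_{J\xi}\mu=g(\xi,\cdot)\in V^{\ast}$.
These covectors span $V^{\ast}$ wherever the evaluation map $V\to\nu$ is injective.
This is the case on the dense open set where its rank is locally constant.
Indeed, if $\xi$ vanishes at a point of this set, then $\nabla\xi$ takes values in the image of the evaluation map there.
It also vanishes on that image, because $V$ is abelian.
Being skew-symmetric it is zero, and so the Killing field $\xi$ is zero.
Thus $\phi=0$, which is a contradiction.

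Now identify $V^{\ast}$ with $V$ by a flat metric, and regard $\mu$ as an equivariant map from $\tM$ to the Euclidean space $V$.
Let $|\mu|$ attain its maximum at $p$, and put $\xi=\mu(p)\neq0$.
Then $\mu_{\xi}$ has the maximum $|\xi|^{2}$ at $p$.
In a transversal, let $Z$ be the germ at $p$ of the zero set of $\xi$.
It is a complex submanifold invariant under $V$, and the Hessian of $\mu_{\xi}$ is negative definite normal to it.
On $Z$ we have $\mu_{\xi}=|\xi|^{2}$ and $|\mu|\le|\xi|$, so $\mu=\xi$.
Therefore $g(\eta,\eta)=J\eta\cdot\mu_{\eta}=0$ on $Z$ for every $\eta\in V$.

Let $\eta=\gamma\xi$ be a point of the monodromy orbit of $\xi$ which is close to $\xi$.
Then $Z$ is a non-degenerate manifold of local maxima of $\mu_{\eta}$, with value $\langle\xi,\eta\rangle$.
On the other hand, $\mu_{\eta}$ attains its maximum $|\xi|^{2}$ at $\gamma p$.
The horizontal lift of $J\eta$ to $\tM$ is bounded.
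Its flow $\Phi_{t}$ is therefore complete, and it is foliated and transversely holomorphic.
The basic functions $\psi_{t}=\frac1t\int_{0}^{t}\mu_{\eta}\circ\Phi_{s}\,ds$ satisfy
\[dd^{c}\psi_{t}=\tfrac1t(\Phi_{t}^{\ast}\omega-\omega)\ge-\tfrac1t\omega.\]
They increase to the bounded function $\psi=\lim\mu_{\eta}\circ\Phi_{t}$, which thus agrees almost everywhere with a transversely plurisubharmonic function.
We have $\psi\le|\xi|^{2}$ with equality near $\gamma p$, and $\psi=\langle\xi,\eta\rangle$ near $p$.
The maximum principle gives $\langle\xi,\eta\rangle=|\xi|^{2}$, that is, $\eta=\xi$.

So $\xi$ is isolated in its orbit under a group of isometries of a sphere, and this orbit is finite.
As the monodromy is connected, $\xi$ is fixed.
It spans $V$ by irreducibility.
\end{proof}

\subsection{The nilradical}
For the rest of this section we assume that \emph{$\cC$ has no Hamiltonian section}.
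Let $\fn\subset \cC$ be the nilradical.
We use the same letter for a local system and for its space of sections over $\tM$.

\begin{proposition}\label{split}
The local system $\fn$ is abelian and semi-simple.
There is a closed form $\beta\in A^{1}_{B}(M,\fn)$ with $\beta(\xi)=\xi$ for all $\xi\in\fn$.
\end{proposition}

\begin{proof}
Let $S$ be the sum of the irreducible sub-local systems of the center of $\fn$, and let $V$ be one of them.
By \eqref{inv}, restriction defines a map $H^{1}_{B}(M,V)\to\Hom(S,V)$ to the space of flat homomorphisms.
Suppose that it is not surjective.
Then some non-zero flat $\iota:V\to S$ satisfies ${\rm tr}(\beta\circ\iota)=0$ for all closed $\beta\in A^{1}_{B}(M,V)$.
But ${\rm tr}(\beta\circ\iota)=\pm\Lambda\langle\iota^{\ast}\alpha_{\iota(V)}\wedge\beta\rangle$.
So $\alpha_{\iota(V)}$ is exact by Lemma \ref{pair}, and this contradicts Proposition \ref{ham}.

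Hence there is a closed $\beta\in A^{1}_{B}(M,S)$ which is the identity on $S$.
By \eqref{inv} again, it restricts to a flat projection $\fn\to S$.
The kernel is a sub-local system, and so an ideal of $\fn$.
If it were non-zero, it would meet the center of $\fn$ in a non-zero sub-local system, and so it would meet $S$.
Thus $\fn=S$.
\end{proof}

\begin{corollary}\label{dev}
\begin{enumerate}
\item $Y$ is the leaf space of $\tM$ and is a K\"ahler orbifold. The Lie algebra $\fg$ of $\Pi$ is the space of sections of $\cC$ over $\tM$.
\item We have $\Pi=N\rtimes\Pi_{1}$, where $N\cong\fn$ and the Lie algebra $\fl\cong\fg/\fn$ of $\Pi_{1}$ is reductive.
\item $\Pi$ acts trivially on the center $\fz$ of $\fg/\fn$. There is a homomorphism from $\Pi/N$ to a compact torus $T_{\fz}$ whose differential restricts to an isomorphism on $\fz$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The leaf closures of $\widetilde{P}$ are spanned by sections $\xi$ of $\cC$ which kill all basic functions on $\widetilde{P}$.
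Such a $\xi$ kills the coordinates, in the transverse parallelism, of every section of $\cC$ over $\tM$.
So it is central and lies in $\fn$.
It also kills a primitive of $\beta$, and so $\xi=\beta(\xi)=0$.
Hence the leaves of $\widetilde{P}$ are closed.
Thus $Q$ is their space, $U(n)$ acts locally freely on it, and (1) follows.

(2) A primitive $Y\to\fn$ of $\beta$ is equivariant for an affine action of $\Pi$, in which $N=\exp\fn$ acts simply transitively by translations.
Let $\Pi_{1}$ be the stabilizer of the origin.
The quotient of a Lie algebra by its nilradical is reductive.

(3) The algebra $\fz$ acts faithfully on $\fn$, since the preimage in $\fg$ of the kernel is a nilpotent ideal.
As $\fn$ is a semi-simple $\Pi$-module and $\Pi$ normalizes $\fz$, the action of $\fz$ on $\fn_{\C}$ is diagonalizable.
Its weights span $\fz_{\C}^{\ast}$ and are permuted by $\Pi$.
They are fixed because the monodromy is connected.
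The determinants on the weight spaces give a homomorphism $\Pi/N\to(\C^{\ast})^{m}$ whose differential is injective on $\fz$.
Compose it with a covering $(\C^{\ast})^{m}\to(\R/\Z)^{2m}$ and a suitable coordinate projection.
\end{proof}

\subsection{Non-unitary summands}

\begin{proposition}\label{wt1}
Let $V\subset\fn$ be a sub-local system without unitary summands.
Then $V$ is a polarized variation of Hodge structure of weight one. In particular it has a flat symplectic form.
Moreover, there is a closed form $\beta'\in A^{1}_{B}(M,V)$ which is the identity on $V$ and has $J$-invariant kernel.
\end{proposition}

\begin{proof}
By Proposition \ref{split} there is a harmonic form $\beta\in A^{1}_{B}(M,V)$ which is the identity on $V$.
Define endomorphisms of $V_{\C}$ by $u\xi=\beta(\xi^{1,0})$ and $v\xi=\beta(\xi^{0,1})$.
Then $v=\overline{u}=1-u$.
The equation $D''\beta=0$ contains
\begin{equation}\label{dbeta}
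\theta\wedge\beta^{1,0}=0,\qquad \overline\partial\beta^{1,0}+\theta\wedge\beta^{0,1}=0.
\end{equation}
Let $\xi$ be flat, and contract these equations with the holomorphic field $\xi^{1,0}$.
By Lemma \ref{kill} we get $\theta u=0$ and $D''(u\xi)=0$.
By conjugation, $\theta^{\ast}v=0$ and $D'(v\xi)=0$.
Hence $D(u\xi)=D'\xi=(\theta^{\ast}-\theta)\xi$, that is,
\begin{equation}\label{Du}
Du=\theta^{\ast}-\theta.
\end{equation}

Let $e$ run over an orthonormal frame of $\nu$.
On sections of ${\rm End}(V_{\C})$ we have $D^{\ast}D=\nabla^{\ast}\nabla+\sum_{e}({\rm ad}\,\phi(e))^{2}$, and this operator commutes with taking adjoints.
Moreover $D^{\ast}(\theta^{\ast}-\theta)=\sum_{e}[\phi(e),(\theta^{\ast}-\theta)(e)]$ is self-adjoint.
So the skew-adjoint part of $u$ is killed by $D^{\ast}D$, and hence by $D$.
Separating self-adjoint and skew-adjoint parts in this statement and in \eqref{Du}, we get $\nabla u=0$ and $[\phi,u]=\theta^{\ast}-\theta$.
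Together with $\theta u=\theta^{\ast}v=0$, this gives
\begin{equation}\label{four}
\nabla u=0,\qquad\theta u=u\theta^{\ast}=0,\qquad u\theta=\theta,\qquad\theta^{\ast}u=\theta^{\ast}.
\end{equation}

The difference of two solutions of \eqref{four} is a flat endomorphism whose image is killed by $\phi$.
This image is unitary, so it is zero.
Since $u^{2}$ and $u^{\ast}$ are solutions, $u$ is an orthogonal projection.
Thus $I=\sqrt{-1}(u-v)$ is an orthogonal complex structure on $V$ which is $\nabla$-parallel and anti-commutes with $\phi$.
So $h(I\cdot,\cdot)$ is a flat symplectic form, and by \eqref{four} it polarizes the variation of Hodge structure $V_{\C}=\ker u\oplus{\rm im}\,u$.

Put $\beta'=u\beta^{1,0}+v\beta^{0,1}$.
This form is real, it is the identity on $V$, and $\beta'\circ J=I\beta'$.
By \eqref{dbeta} and $D'\beta=0$, we have $D\beta^{1,0}=\theta^{\ast}\wedge\beta^{1,0}-\theta\wedge\beta^{0,1}$.
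Then \eqref{Du} and \eqref{four} give
\[D(u\beta^{1,0})=\theta^{\ast}\wedge\beta^{1,0}+uD\beta^{1,0}=D\beta^{1,0}.\]
Adding the conjugate equation, we get $D\beta'=D\beta=0$.
\end{proof}

\subsection{Unitary summands}

\begin{proposition}\label{even}
Let $V\subset\fn$ be a non-trivial unitary sub-local system such that $V_{\C}$ is irreducible.
Then the multiplicity of $V$ in $\fn$ is even.
\end{proposition}

\begin{proof}
Let $U$ be a non-trivial irreducible continuous complex representation of $\Pi/N$ with an invariant non-degenerate symmetric bilinear form.
Let $m(U)$ be its multiplicity in $\fn_{\C}$.
Since $\Pi$ acts properly on $Y$, taking primitives identifies $H^{1}_{B}(M,U)$ with the continuous cohomology
\[H^{1}(\Pi,U)=\Hom_{\Pi}(\fn_{\C},U)\oplus H^{1}(\Pi_{1},U).\]
By Lemma \ref{pair}, $m(U)\equiv\dim H^{1}(\Pi_{1},U)$ modulo $2$.
Put $\Delta=\Pi/\Pi^{0}$, which is a finitely generated group.
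There is an exact sequence
\[0\to H^{1}(\Delta,U^{\fl})\to H^{1}(\Pi_{1},U)\to H^{1}(\fl,U)^{\Pi_{1}}.\]
If $\fl$ acts non-trivially, then $U$ is a semi-simple module without invariants over the reductive Lie algebra $\fl$.
So both outer terms vanish (see \cite{HoS}), and $m(U)$ is even.
If $\fl$ acts trivially, then the last term is $\Hom_{\Pi}(\fz,U)$, which is zero by Corollary \ref{dev}.
In this case
\begin{equation}\label{parity}
m(U)\equiv\dim H^{1}(\Delta,U)\pmod 2.
\end{equation}

Suppose that $m(V_{\C})$ is odd.
Then $V$ is a representation of $\Delta$.
Let $U$ be the conjugate of $V_{\C}$ by a field automorphism of $\C$.
The right hand side of \eqref{parity} is the same for $U$ and $V_{\C}$, so $m(U)$ is odd.
Thus $U\subset V'_{\C}$ for some irreducible $V'\subset\fn$.

We claim that $V'$ is unitary.
Otherwise it has an invariant symplectic form by Proposition \ref{wt1}, while $U$ has none by Schur's lemma.
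So $V'_{\C}=U\oplus\overline{U}$, and $\overline{U}\not\cong U$ because $m(U)$ is odd.
As $U$ is self-dual, the symplectic form is then non-degenerate on $U$, which is a contradiction.
Hence all conjugates of $V_{\C}$ are unitary.

Next let $L$ be a fiber of $P\to W$.
It is a compact manifold, so the image $\Sigma$ of $\pi_{1}(L)$ in $\pi_{1}(M)$ is a finitely generated normal subgroup.
It is mapped into $\Pi^{0}$, and so it acts trivially on $V$.
Take a closed $\beta\in A^{1}_{B}(M,V)$ which is the identity on $V$.
Its periods over $\Sigma$ form a finitely generated subgroup of $V$ which is invariant under the monodromy.
This subgroup is non-zero.
Otherwise $\beta$ would be exact on the compact manifold $L$, although each $\xi\in V$ lifts to a vector field tangent to $L$ on which $\beta$ takes the constant value $\xi$.
So the subgroup spans $V$, and the eigenvalues of the monodromy are algebraic integers.

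All their conjugates have absolute value one, so they are roots of unity by Kronecker's theorem.
The monodromy group of $V$ is then a finitely generated linear torsion group, and hence is finite.
It is trivial because the monodromy is connected.
This is a contradiction.
\end{proof}

\begin{corollary}\label{cpx}
There are a real local system $A$ and a closed form $\sigma\in A^{1}_{B}(M,A)$ with the following properties.
The monodromy of $A$ extends to $\Pi/N$, the kernel of $\sigma$ in $\nu$ is $J$-invariant, and $\sigma$ restricts to a flat surjection $\fn\to A$ whose kernel $\fn_{0}$ is a trivial local system of rank $\epsilon\le1$.
\end{corollary}

\begin{proof}
A semi-simple real local system has a flat complex structure if and only if each absolutely irreducible summand has even multiplicity.
So Proposition \ref{even} gives $\fn=V_{0}\oplus V_{1}\oplus V_{2}$, where $V_{0}$ is trivial of rank at most one, $V_{1}$ is unitary and has a flat complex structure, and $V_{2}$ has no unitary summand.

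Let $\beta\in A^{1}_{B}(M,V_{1})$ be harmonic and equal to the identity on $V_{1}$.
Then $\beta^{1,0}$ is closed.
It maps $V_{1}$ isomorphically onto a real sub-local system $R$ of $V_{1}\otimes\C$.
Write $R=(R\cap\sqrt{-1}R)\oplus R'$.
By the criterion above, $R'$ has a flat complex structure $I$.
Let $B$ be the sum of $\{x+\sqrt{-1}Ix\mid x\in R'\}$ and a flat complex complement of $R+\sqrt{-1}R$.
Then $B$ is a complex sub-local system and $V_{1}\otimes\C=R\oplus B$.

Put $A=(V_{1}\otimes\C)/B\oplus V_{2}$ and $\sigma=(\beta^{1,0}\bmod B,\ \beta')$, where $\beta'$ is given by Proposition \ref{wt1} for $V_{2}$.
Both components have $J$-invariant kernel.
There are no non-zero flat maps between a unitary local system and $V_{2}$, so $\sigma$ maps $V_{1}\oplus V_{2}$ isomorphically onto $A$.
Hence $\fn_{0}\cong V_{0}$.
\end{proof}

\section{Reduction to K\"ahler orbifolds}
We continue to assume that $\F$ has connected monodromy.

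\subsection{Foliations with Hamiltonian sections}
The following is a foliated version of an argument of Li \cite{Li} for circle actions.

\begin{proposition}\label{morse}
Let $\xi$ be a Hamiltonian section with $\iota_{\xi}\omega=d\mu$, and let $M_{0}$ be the set where $\mu$ is minimal.
Then $M_{0}$ is a compact connected manifold on which $\F$ is a taut K\"ahler foliation of codimension less than $n$ with connected monodromy.
The inclusion $M_{0}/\bF\to M/\bF$ induces an isomorphism of fundamental groups.
\end{proposition}

\begin{proof}
The critical set of $\mu$ is saturated and transversely complex, and the indices are even.
So $M_{0}$ is connected and $\pi_{1}(M_{0})\to\pi_{1}(M)$ is surjective.
The Molino sheaf of $M_{0}$ is a quotient of $\cC|_{M_{0}}$, and hence its monodromy is connected.

Regard $\mu$ as a $U(n)$-invariant Morse--Bott function on $W$.
By \cite{Wa}, $W$ is obtained from the minimum, up to equivariant homotopy, by attaching the negative disc bundles of the other critical manifolds $Z$ along their sphere bundles $S_{Z}$.
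By van Kampen's theorem it suffices to show that $S_{Z}/U(n)\to Z/U(n)$ induces an isomorphism of fundamental groups.
By Smale's theorem it suffices to show that its fibers are simply connected.

Such a fiber is $S/K$, where $S$ is the unit sphere in the negative space of the Hessian of $\mu$ at a critical point $x$ of a transversal, and $K$ is the linear isotropy group at $x$ of the closure of the holonomy pseudogroup.
The negative space is complex, and $K$ acts unitarily on it.
The one-parameter group $\exp(t\nabla\xi)$ is central in $K$, and $\nabla\xi$ is invertible on the negative space.
If $S$ is a circle, then $S/K$ is a point.
Otherwise $S$ is simply connected.
Each $k\in K$ has an eigenvector in common with $\nabla\xi$, so $k\exp(t\nabla\xi)$ fixes a point of $S$ for some $t$.
Thus $S/K$ is simply connected by Armstrong's theorem.
\end{proof}

\subsection{Foliations without Hamiltonian sections}

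\begin{proposition}\label{slice}
Assume that $\cC$ has no Hamiltonian section.
Then there are a compact connected K\"ahler orbifold $X_{1}$, a compact connected Lie group $C$ acting on it by holomorphic isometries, and a holomorphic immersion $X_{1}\to M/\bF$ which induces a homeomorphism
\[X_{1}/C\cong M/\bF.\]
If $\dim X_{1}=n$, then either the commutator subgroup of $C$ acts non-trivially, or $X_{1}$ is homeomorphic over $M/\bF$ to $M/\bF\times(S^{1})^{\epsilon}$ with $\epsilon\le1$.
\end{proposition}

\begin{proof}
Write $\fg/\fn=\fs\oplus\mathfrak k\oplus\fz$, where $\fs$ is semi-simple without compact factors and $\mathfrak k$ is compact semi-simple.
As the monodromy is connected, $\Pi$ acts on $\fs\oplus\mathfrak k$ through the product $S\times K$ of the connected adjoint groups.
Lemma \ref{symm} and a primitive of the form $\sigma$ of Corollary \ref{cpx} give a $\Pi$-equivariant map
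\[\Psi:Y\longrightarrow\cD\times A,\]
where $\Pi$ acts affinely on $A$.
The group $N$ acts trivially on $\cD$ and transitively on $A$, so $\Pi^{0}$ is transitive on $\cD\times A$.
Hence $\Psi$ is a fiber bundle over a contractible base.

Let $Y'$ be a fiber and let $\Pi'$ be its stabilizer.
Then $Y'$ is connected, and it is a complex suborbifold of $Y$ because $\ker d\Psi$ is $J$-invariant.
The group $\Pi'$ acts properly on it, and $Y'/\Pi'=Y/\Pi=M/\bF$.
The Lie algebra of $\Pi'$ meets $\fn$ in $\fn_{0}$.
Its image in $\fg/\fn$ is ${\rm Lie}(K_{S})\oplus\mathfrak k\oplus\fz$, where $K_{S}$ is a maximal compact subgroup of $S$.

By Proposition \ref{split} there is a closed basic form with values in $\fn_{0}=\R^{\epsilon}$ which is the identity on $\fn_{0}$.
Its primitive $b:Y\to\R^{\epsilon}$ is equivariant for a homomorphism $c:\Pi\to\R^{\epsilon}$.
The adjoint action, the homomorphism of Corollary \ref{dev} (3) and $c$ together define
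\[\chi:\Pi'\longrightarrow C=K_{S}\times K\times T_{\fz}\times(\R/\Z)^{\epsilon}.\]
The differential of $\chi$ is an isomorphism and $C$ is connected.
So $\chi$ is surjective and $\Gamma=\ker\chi$ is discrete.
Therefore $X_{1}=Y'/\Gamma$ is a compact K\"ahler orbifold with $X_{1}/C=M/\bF$.

Suppose that $\dim X_{1}=n$.
Then $Y'=Y$, $\fs=0$ and $\fn=\fn_{0}$.
Also $\fz=0$, since it acts faithfully on $\fn$.
If $\mathfrak k\neq0$, then $K$ acts non-trivially on $X_{1}$.
If $\mathfrak k=0$, then $\Pi=\R^{\epsilon}\times\ker c$ and $\Gamma=\Z^{\epsilon}\times\ker c$, while $Y=\R^{\epsilon}\times b^{-1}(0)$.
This gives the product decomposition.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
We argue by induction on $n$.
If $n=0$, then $M/\bF$ is a point.
If $\cC$ has a Hamiltonian section, we apply the induction hypothesis to the manifold $M_{0}$ of Proposition \ref{morse}.

Otherwise take $X_{1}$ and $C$ as in Proposition \ref{slice}, and put $m=\dim X_{1}$.
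If $X_{1}=M/\bF\times(S^{1})^{\epsilon}$, we take $X=X_{1}$.
In the remaining cases let $T$ be a maximal torus of $C$.
The fibers of $X_{1}/T\to X_{1}/C$ are quotients of $C/T$ by closed subgroups of $C$.
They are simply connected by Armstrong's theorem, because $C/T$ is simply connected and every element of $C$ has a fixed point on it.
Hence $\pi_{1}(X_{1}/T)\cong\pi_{1}(M/\bF)$ by Smale's theorem.

We regard $X_{1}$ as an effective orbifold, so that its unitary frame bundle is a compact manifold.
Let $M_{1}$ be the mapping torus of a topological generator of $T$ acting on this manifold.
The orbits of $\R\times U(m)$ form a K\"ahler foliation of $M_{1}$ of codimension $m$.
Its transversals are the charts of $X_{1}$, its space of leaf closures is $X_{1}/T$, and its Molino sheaf is the constant sheaf given by ${\rm Lie}(T)$.
It is taut, because its basic forms are the $T$-invariant forms on $X_{1}$ and so $H^{2m}_{B}(M_{1})\neq0$.

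It is therefore enough to prove the theorem for $M_{1}$.
If $m<n$, this is the induction hypothesis.
If $m=n$, then some element of ${\rm Lie}(T)$ is a sum of commutators in ${\rm Lie}(C)$ and acts non-trivially.
A commutator of symplectic vector fields is Hamiltonian, and we can average its Hamiltonian over $T$.
So $M_{1}$ has a Hamiltonian section, and this case was treated above.

Finally, $X$ is a compact K\"ahler space with quotient singularities.
It has a resolution which is a compact K\"ahler manifold, and the resolution has the same fundamental group by \cite[Theorem 7.8]{Ko}.
\qed

\section{Moduli spaces}
In this section $\F$ is any taut K\"ahler foliation.
Let $G$ be a complex simple Lie group of adjoint type, with a maximal compact subgroup $K$.
A basic metric for $\rho:\pi_{1}(M)\to G$ is a basic equivariant map $\tM\to G/K$.
An isomorphism between the basic structures of $\rho_{1}$ and $\rho_{2}$ is a basic map $a:\tM\to G$ such that $a(\gamma x)=\rho_{2}(\gamma)a(x)\rho_{1}(\gamma)^{-1}$.

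\begin{lemma}\label{cover}
After replacing $M$ by a finite covering, $\F$ has connected monodromy and every linear representation of $\Delta=\Pi/\Pi^{0}$ factors through $\pi_{1}(M/\bF)$.
\end{lemma}

\begin{proof}
The stabilizers of the points of $Y$ are compact and form finitely many conjugacy classes.
So their elements form finitely many conjugacy classes in $\Delta$.
Choose a normal subgroup of finite index which avoids each of these classes that survives in some finite quotient of $\Delta$.
Pass to the corresponding covering, and then to a further one with connected monodromy.
This replaces $\Pi$ by an open subgroup of finite index.
The stabilizers now die in every finite quotient of $\Delta$.
Since finitely generated linear groups are residually finite, they die in every linear representation of $\Delta$, and \eqref{arm} applies.
\end{proof}

\begin{lemma}\label{ext}
Let a Lie group $H$ act properly on a manifold $Z$.
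Let $f:\tM\to Z$ be basic and equivariant for $\rho:\pi_{1}(M)\to H$.
If only the identity fixes the image of $f$ pointwise, then $\rho$ comes from a continuous homomorphism $\Pi\to H$.
\end{lemma}

\begin{proof}
The map $f$ descends to $Y$.
If $\gamma_{i}\in\pi_{1}(M)$ converge to $\pi\in\Pi$, then $\rho(\gamma_{i})f(y)\to f(\pi y)$ for all $y\in Y$.
So the sequence $\rho(\gamma_{i})$ is bounded, and its only possible limit point is the unique $k\in H$ with $f\circ\pi=k\circ f$.
The homomorphism $\pi\mapsto k$ is continuous by the same argument.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} and Corollary \ref{Cfin}]
Take the covering of Lemma \ref{cover} and put $\delta=\pi_{1}(M/\bF)$.

(1) A Zariski dense representation of $\pi_{1}(X)=\delta\times\Z^{\epsilon}$ in $G$ kills the central factor.
So $\cM_{flat}(X,G)$ is the space of Zariski dense representations of $\delta$.
The group $\delta$ is a quotient of $\pi_{1}(M)$ and of $\Pi$, and hence this space embeds in $\cM_{Bflat}(M,G)$.
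The harmonic map of such a representation descends to $Y/\Pi^{f}$, which is the universal covering of $M/\bF$.
Its composition with the lift of $j$ is equivariant, and it is pluriharmonic in the charts of $X$.
So it is the harmonic map on $X$.
The Higgs bundles are determined locally by these maps, and therefore they correspond.

(2) Let $\rho\in\cM_{Bflat}(M,G)$ be non-unitary.
The pointwise stabilizer of the image of a basic metric is a compact subgroup normalized by $\rho$.
Its Zariski closure is trivial or equal to $G$.
In the second case the stabilizer is a maximal compact subgroup, which is its own normalizer, and $\rho$ would be unitary.
So $\rho$ extends to $\Pi$ by Lemma \ref{ext}.

Consider now any continuous Zariski dense $\rho:\Pi\to G$, and let $\mathfrak h$ be the image of its differential.
If $\mathfrak h=0$, then $\rho\in\cM_{flat}(X,G)$ by Lemma \ref{cover}.
Otherwise $\mathfrak h$ is a real form of ${\rm Lie}(G)$ or all of it, because $\mathfrak h+\sqrt{-1}\mathfrak h$ and $\mathfrak h\cap\sqrt{-1}\mathfrak h$ are ideals.
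So $\mathfrak h$ is one of the finitely many simple quotients of ${\rm Lie}(\Pi)$, and $\rho$ is the adjoint action on it.
Since $\mathfrak h$ has finitely many outer automorphisms, these $\rho$ form a finite set $\Theta$ of conjugacy classes.

If $\rho\in\Theta$ is non-unitary, then $\mathfrak h$ is non-compact.
Lemma \ref{symm} then gives a $\rho$-equivariant basic submersion onto a Hermitian symmetric space.
Its fibers define the required foliation.

(3) Suppose that $\rho_{1},\rho_{2}\in\cM_{Bflat}(E,D_{\F})$ do not differ by an automorphism of $G$.
Then $(\rho_{1},\rho_{2})$ is Zariski dense in $G\times G$ by Goursat's lemma.
A basic metric for $\rho_{1}$ and an isomorphism of the basic structures form an equivariant basic map $\tM\to G/K\times G$, and $G\times G$ acts properly on the target.
The pointwise stabilizer of the image lies in the graph of an inner automorphism, and its Zariski closure is normal in $G\times G$.
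So it is trivial, and $\rho_{1}$ extends to $\Pi$ by Lemma \ref{ext}.
It follows that $\cM_{Bflat}(E,D_{\F})$ either is contained in one orbit of the finite group ${\rm Out}(G)$ or is contained in $\Theta\cup\cM_{flat}(X,G)$.

A smooth path in $\Hom(\delta,G)$ defines a $U(n)$-equivariant principal $G$-bundle over $W\times[0,1]$.
Parallel transport along $[0,1]$ for an invariant connection identifies the basic structures at the two ends.
So the basic structure is constant on each of the finitely many connected components of $\Hom(\delta,G)$.
This proves (3), and together with (2) it proves Corollary \ref{Cfin}.
\end{proof}

We finish by showing that the statement of Theorem \ref{A} cannot be simplified.

\begin{example}\label{ex1}
The linear flow on $T^{3}$ in the direction $(1,\sqrt2,0)$ is a taut K\"ahler foliation with constant Molino sheaf.
Its space of leaf closures is a circle.
So the factor $\Z$ is needed.

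Now take the product with an elliptic curve $E$ foliated by points.
Divide by the involution which is $-1$ on $T^{3}$ and a translation of order two on $E$.
The resulting foliation is taut and K\"ahler.
Its space of leaf closures $(S^{1}\times E)/(\Z/2)$ has first Betti number $2$, and it has a double covering with first Betti number $3$.
So neither its fundamental group nor the product of this group with $\Z$ is a K\"ahler group.
Here the monodromy group of $\cC$ is $\{\pm1\}$.
\end{example}

\begin{example}\label{ex2}
Let $\mathcal O=\Z[\sqrt2]$ and $q=x_{1}^{2}+x_{2}^{2}+x_{3}^{2}-\sqrt2x_{0}^{2}$.
Let $\Omega\subset\R^{4}$ be a component of $\{q<0\}$.
Take a torsion-free subgroup $\Gamma$ of finite index in $SO(q,\mathcal O)$ which preserves $\Omega$.
It is the fundamental group of a compact hyperbolic $3$-manifold $B$.

The group $\mathcal O^{4}\rtimes(\Gamma\times\langle3+2\sqrt2\rangle)$ acts affinely on $(\R^{4}+\sqrt{-1}\Omega)\times\R^{4}$, where the action on the last factor is through the Galois conjugation.
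The quotient is a $T^{8}$-bundle over $B\times S^{1}$.
The last factor defines a foliation of it, which is K\"ahler for the Bergman metric of the tube domain.
The leaf closures are the torus fibers.

By \cite{CaT}, a homomorphism from a K\"ahler group to a torsion-free cocompact real hyperbolic lattice factors through a surface group or a cyclic group.
So no finite covering of $B\times S^{1}$ or of $B\times S^{1}\times S^{1}$ has a K\"ahler fundamental group.
Hence Theorem \ref{A} fails without tautness.
\end{example}

\end{document}
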